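\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\begin{document}

\title{Dynamics of a Quantum Magnet with Arbitrary Long-Range Exchange:\\ Exact Large-$N$ Limit in the Paramagnetic Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equilibrium pair correlators are studied for $N$ quantum spins $1/2$ with an arbitrary exchange of order $1/N$, which may be nonuniform, anisotropic and of either sign. At every temperature above the mean-field Curie point they are proved to agree, on the relaxation scale $t\sim\sqrt N$, with the correlators of classical spins precessing from Gaussian initial data. The error is $O(N^{-(1-\beta/\beta_c)+\epsilon})$ up to times of order $\sqrt{N\ln N}/\ln\ln N$. The known large-$N$ solution for uniform exchange is a special case. A necessary and sufficient condition is found for its form, with the $1/3$ plateau, to survive in a nonuniform magnet.
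\end{abstract}
\maketitle

1. Consider $N$ quantum spins $1/2$, with Pauli vectors $\sigma_i$, coupled by the Hamiltonian
\begin{equation}
H=-\frac12\sum_{i,j}\sigma_i\cdot J_{ij}\sigma_j,\qquad
J_{ii}=0,\quad J_{ji}=J_{ij}^{T},\quad \|J_{ij}\|\le\frac1N .
\label{H}
\end{equation}
The $J_{ij}$ are real $3\times3$ matrices, and nothing else is assumed about them. Together they form a symmetric $3N\times3N$ matrix $J$ with $\|J\|\le1$, $\Tr J=0$ and $\Tr J^2\le3$. Fix a number $\beta_c>0$, independent of $N$, such that no eigenvalue of $\beta_cJ$ exceeds $1$. The largest such number is the inverse mean-field Curie temperature.

For the uniform exchange $J_{ij}=1/(4N)$, where $\beta_c=4$, Chertkov and Kolokolov \cite{CK} computed the autocorrelator exactly. They found that for $\beta<4$ it relaxes at $t\sim\sqrt N$ to a plateau $1/3$, and they proposed this solution as a first approximation for long-range magnets. Their calculation depends on the equivalence of all the spins. What replaces it when the exchange is not uniform?

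In this letter we answer the question for every exchange (\ref{H}) and every $0\le\beta<\beta_c$. The quantum correlators reduce to those of a classical nonlinear system with Gaussian initial data, with an error that is a negative power of $N$. The precise statement is Eq.~(\ref{main}). We then determine when the formula of \cite{CK} remains the correct limit. It does not for an exchange sphere smaller than the sample.

The object of study is
\begin{equation}
\cK(t,\beta)=\frac{\tr\big[e^{-\beta H}\big(A(t)B+BA(t)\big)\big]}{2\tr e^{-\beta H}},\qquad
A=x\cdot\sigma,\quad B=y\cdot\sigma ,
\label{K}
\end{equation}
where $A(t)=e^{itH}Ae^{-itH}$, the trace is normalized by $\tr1=1$, and $x,y$ are any unit vectors in $\mathbb R^{3N}$. Thus local and collective correlators are both included. The classical counterpart is built from vectors $\varphi_i\in\mathbb R^3$ obeying
\begin{equation}
\dot\varphi_i=2\,\varphi_i\times h_i,\qquad h_i=\sum_jJ_{ij}\varphi_j .
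\label{LL}
\end{equation}
This flow conserves each $|\varphi_i|$, the phase volume, and the energy $E=-\frac12\varphi\cdot J\varphi$. It is therefore global, and it preserves the Gaussian measure with weight $e^{-|\varphi|^2/2-\beta E}$, whose covariance is $(1-\beta J)^{-1}$. Writing $\langle\cdot\rangle_\beta$ for the average in this measure, we set
\begin{equation}
\cK_\cl(t,\beta)=\big\langle\,(x\cdot\varphi(t))\,(y\cdot\varphi(0))\,\big\rangle_\beta .
\label{Kcl}
\end{equation}
We use the notation $t=\tau\sqrt N$ and $T_N=\sqrt{\ln N}/\ln\ln N$. Constants $C$ never depend on $N$, $J$, $x$, $y$ or the time.

\medskip
2. The infinite temperature is treated first. Let $\mu$ be the standard Gaussian measure on $\mathbb R^{3N}$, and let $\|F\|$ be the norm of a function in $L^2(\mu)$. Let $\Phi_\tau$ be the flow (\ref{LL}) over the time $\tau\sqrt N$. Then $U_\tau F=F\circ\Phi_\tau$ is a unitary group. The letters $A,B$ will also denote the functions $x\cdot\varphi$, $y\cdot\varphi$, and we allow the case $A=B=1$ as well. For later use we insert an imaginary inverse temperature $iu$, and compare
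\begin{equation}
\Gamma(\tau,u)=\tr\big[B\,e^{-iuH/2}A(\tau\sqrt N)\,e^{-iuH/2}\big],\qquad
\Gamma_\cl(\tau,u)=\big\langle B\,e^{-iuE}\,U_\tau A\big\rangle_0 .
\label{Gamma}
\end{equation}
Fix $0<\eta<1/10$ and put $n=\lceil N^\eta\rceil$, $M=\lceil40\ln N\rceil$. In this section $|u|\le M$ and $|\tau|\le2cT_N$. The small constant $c=c(\eta)$ is chosen below, and $N$ is large depending on $\eta$.

There are four steps: 1) the quantum generator is written as a projection of the classical one; 2) the classical flow is replaced by a noisy polynomial map; 3) this is used to show that $e^{-iuE}U_\tau A$ is nearly a polynomial of degree $n$; 4) the two evolutions are compared on such polynomials.

\smallskip
1) For $\alpha=(i,a)$ let $\partial_\alpha=\partial/\partial\varphi_i^a$ and $\partial_\alpha^*=\varphi_i^a-\partial_\alpha$. These are the annihilation and creation operators of the Hermite basis. Let $\nu_i=\sum_a\partial^*_{ia}\partial_{ia}$ count the quanta at site $i$. Let $\Pi_m$ be the orthogonal projector onto polynomials of degree at most $m$, and $P$ the projector onto the states with all $\nu_i\le1$. The two commute. The rule
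\[
\sigma_{i_1}^{a_1}\cdots\sigma_{i_k}^{a_k}\ \longleftrightarrow\ \varphi_{i_1}^{a_1}\cdots\varphi_{i_k}^{a_k}\qquad(\text{distinct sites})
\]
identifies the spin operators, with scalar product $\tr X^\dagger Y$, isometrically with the range of $P$.

Introduce the rotation generators $\ell_i^a=\epsilon_{abc}\,\partial^*_{ic}\partial_{ib}$, for which $\ell_i^a\varphi_i^b=\epsilon_{abc}\varphi_i^c$. They commute with $P$. On polynomials the generator of $U_\tau$ is
\[
\cL=2\sqrt N\sum_ih_i\cdot\ell_i .
\]
Since $\sigma^a\sigma^b=\delta_{ab}+i\epsilon_{abc}\sigma^c$, left and right multiplication by $\sigma_i^a$ act on the range of $P$ as $P\varphi_i^a+i\ell_i^a$ and $P\varphi_i^a-i\ell_i^a$. Substitution in (\ref{H}) gives, for every spin operator $X$, the exact identities
\begin{equation}
i\sqrt N\,[H,X]=P\cL X,\qquad
\tfrac12(HX+XH)=PEX+VX,\qquad
V=\frac12\sum_{i,j}\ell_i\cdot J_{ij}\ell_j .
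\label{proj}
\end{equation}
The terms removed by $P$ are those that occupy a site twice. With $d_j^a=\partial_{ja}^*\nu_j$ we have $P\varphi_j^aP=(\varphi_j^a-d_j^a)P$, so that
\[
(1-P)\cL P=2\sqrt N\sum_{i,j}\ell_i\cdot J_{ij}d_j\,P,\qquad
(1-P)EP=\sum_{i,j}\big(\tfrac12d_i-\varphi_i\big)\cdot J_{ij}d_j\,P .
\]

All these operators are finite sums of normally ordered forms
\[
\sum\Theta_{\alpha_1\dots\alpha_p,\,\gamma_1\dots\gamma_q}\,
\partial^*_{\alpha_1}\cdots\partial^*_{\alpha_p}\,\partial_{\gamma_1}\cdots\partial_{\gamma_q}.
\]
For $F$ of degree at most $m$ one has $\sum_\gamma\|\partial_{\gamma_1}\cdots\partial_{\gamma_q}F\|^2\le m^q\|F\|^2$. Applying this on both sides of a matrix element shows that the form has norm at most $\|\Theta\|(m+p)^{(p+q)/2}$ on such $F$. Here $\|\Theta\|$ is the operator norm of the matrix $\Theta$.

Each of our terms involves two sites, and $\|\Theta\|$ is estimated as follows, apart from the prefactor $\sqrt N$ in $\cL$. If both sites occur among the creation and among the annihilation indices, then $\|\Theta\|\le C\max\|J_{ij}\|\le C/N$. If only one does, the Cauchy--Schwarz inequality in the other site gives $\|\Theta\|\le C\max_i(\sum_j\|J_{ij}\|^2)^{1/2}\le C/\sqrt N$. In the remaining case $\|\Theta\|\le C(\Tr J^2)^{1/2}$. Hence, for $m\ge1$,
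\begin{equation}
\begin{gathered}
\|\cL\Pi_m\|\le C_0m^{3/2},\qquad \|E\Pi_m\|\le Cm,\qquad \|V\Pi_m\|\le Cm^2/N,\\
\|(1-P)\cL P\Pi_m\|+\|(1-P)EP\Pi_m\|\le Cm^3/\sqrt N .
\end{gathered}
\label{norms}
\end{equation}

\smallskip
2) The operator $\cL$ raises the degree by at most one. By (\ref{norms}), $\|\cL^M\varphi_\alpha\|\le C_0^M(M!)^{3/2}$. This is too large for the Taylor series in time to be summed, but its first $M$ terms are accurate over a short step. Divide $\tau$ into $k_*=1+\lfloor eC_0\sqrt M|\tau|\rfloor$ equal steps $\theta$, and define the polynomial map
\[
Q(\varphi)=\sum_{m<M}\frac{\theta^m}{m!}\,\cL^m\varphi ,
\]
of degree at most $M$. Taylor's formula with integral remainder and the unitarity of $U_\tau$ give, for each component,
\begin{equation}
\|(\Phi_\theta-Q)_\alpha\|\le\frac{|\theta|^M}{M!}\|\cL^M\varphi_\alpha\|\le\big(C_0|\theta|\sqrt M\big)^M\le N^{-40}.
\label{step}
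\end{equation}

Put $s=N^{-20}$ and consider two Markov chains, each driven by independent standard Gaussian vectors:
\[
X_{k+1}=\sqrt{1-s^2}\,\Phi_\theta(X_k)+s\psi'_{k+1},\qquad
Y_{k+1}=\sqrt{1-s^2}\,Q(Y_k)+s\psi_{k+1}.
\]
Both start from $X_0=Y_0=\varphi$, distributed according to $\mu$. Every $X_k$ has the law $\mu$. For fixed noise $\psi$, every $Y_k$ is a polynomial in $\varphi$ of degree at most $M^k$.

Two Gaussian laws with covariance $s^2$ and centers $z,z'$ are at total variation distance at most $|z-z'|/s$. Couple the transitions of the two chains optimally as long as the chains agree. Since $X_k$ has the law $\mu$, the estimate (\ref{step}) bounds the probability of separating at any one step by $\sqrt{3N}\,N^{-40}/s$. These probabilities add, so
\begin{equation}
{\rm Prob}\{X_k\ne Y_k\ \text{for some}\ k\le k_*\}\le k_*\sqrt{3N}\,N^{-20}\le N^{-19}.
\label{couple}
\end{equation}
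No stability estimate for the flow has been needed.

\smallskip
3) Let $W_k(\varphi)$ be the mean of $A(X_k)$ given $X_0=\varphi$. By Mehler's formula \cite{Janson}, $W_{k+1}=U_\theta\cT W_k$, where $\cT$ multiplies the Hermite component of degree $m$ by $(1-s^2)^{m/2}$. For $k\le k_*$ put
\[
\Xi=e^{-iuE(\varphi)}A(X_k),\qquad R=p(E(\varphi))\,A(Y_k),
\]
where $p(z)$ is the Taylor polynomial of $e^{-iuz}$ of degree $8M^2$. For fixed $\psi$, $R$ is a polynomial in $\varphi$ of degree at most $D=M^{k_*}+16M^2$. We have $\ln D\le Cc\ln N+C\ln\ln N$, and we choose $c$ so small that
\begin{equation}
16D^2\le n-2 .
\label{D}
\end{equation}
This is the condition that restricts the time.

The variable $A(X_k)$ is standard Gaussian (or equals $1$), and $\langle e^{\pm E/2}\rangle_0=\det(1\pm J/2)^{-1/2}\le C$. Hence, outside an event of probability at most $\delta=2N^{-19}$, the chains agree, $|A(X_k)|\le M$ and $|E|\le M$. There $|\Xi-R|\le Me^{-8M^2}$ and $|R|\le2M$. Let $\tilde R$ equal $R$ where $|R|\le2M$, and zero elsewhere. Let $\tilde W(\varphi)$ be its mean over $\psi$. The fourth moment of $|\Xi|$ is at most $3$, so the mean of $|\Xi-\tilde R|^2$ is at most $C\sqrt\delta$. Conditioning on $\varphi$ gives
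\begin{equation}
\|e^{-iuE}W_k-\tilde W\|\le C\delta^{1/4}.
\label{WW}
\end{equation}

To estimate the high Hermite components of $\tilde W$, take an independent copy $\varphi'$ of $\varphi$ and set $\varphi_\gamma=\varphi\cos\gamma+\varphi'\sin\gamma$. This vector has the law $\mu$ for each $\gamma$. For fixed $\varphi,\varphi',\psi$, the function $R(\varphi_\gamma,\psi)$ is a trigonometric polynomial of degree at most $D$. Let $f$ be the fraction of the circle on which $|R|>2M$. The mean of $f$ is at most $\delta$. Let $\Sigma$ be the sum of the squared moduli of the Fourier coefficients of $\tilde R(\varphi_\gamma,\psi)$ at frequencies exceeding $D$ in absolute value.

By Bernstein's inequality, $\max|\partial_\gamma R|\le D\max|R|$. Thus $|R|$ is at least half its maximum on an arc of length $1/D$. If $f<1/(2\pi D)$, it follows that $\max|R|\le4M$. In that case $\Sigma$ is at most the average of $|R-\tilde R|^2$ over the circle, which is at most $16M^2f$. If $f\ge1/(2\pi D)$, we use $\Sigma\le4M^2$. In both cases $\Sigma\le8\pi M^2Df$. By convexity, the corresponding sum for $\tilde W(\varphi_\gamma)$ has mean at most $8\pi M^2D\delta$.

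This mean can also be computed. If $\tilde W^{(m)}$ are the Hermite components of $\tilde W$, Mehler's formula says that the mean of $\tilde W(\varphi_\gamma)^*\,\tilde W(\varphi_{\gamma'})$ is
\[
\sum_m\|\tilde W^{(m)}\|^2\cos^m(\gamma-\gamma').
\]
The Fourier coefficients of $\cos^m\gamma$ are the probabilities of a simple random walk of $m$ steps. Each is at most $m^{-1/2}$, and at most $D+1$ nonzero ones lie in $[-D,D]$. For $m>16D^2$, therefore, at least half of their total weight lies outside $[-D,D]$. We conclude that
\[
\|(1-\Pi_{16D^2})\tilde W\|^2\le16\pi M^2D\delta\le N^{-18}.
\]
Together with (\ref{D}) and (\ref{WW}), this gives
\begin{equation}
\|(1-\Pi_{n-2})\,e^{-iuE}W_k\|\le N^{-4}.
\label{tailW}
\end{equation}

The noise can now be removed. By (\ref{tailW}) with $u=0$, we have $\|(\cT-1)W_k\|\le ns^2+N^{-4}$. Summing over the steps and using unitarity, we get $\|W_{k_*}-U_\tau A\|\le2k_*N^{-4}$. Consequently
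\begin{equation}
\|(1-\Pi_{n-2})\,e^{-iuE}U_\tau A\|\le N^{-3}
\label{tail}
\end{equation}
for all $|u|\le M$ and $|\tau|\le2cT_N$.

\smallskip
4) For $0\le r\le1$ let $F(r)=e^{-iruE}U_{r\tau}A$ and $F_n=\Pi_nF$. Because $E$ is conserved, $F(r)$ is an orbit of a unitary group. On polynomials its generator is the skew-symmetric operator $\cG=\tau\cL-iuE$, which changes the degree by at most two. Differentiating the scalar products of $F$ with polynomials gives
\[
\frac{dF_n}{dr}=\cG F_n+\rho,\qquad
\rho=\Pi_n\cG(\Pi_{n+2}-\Pi_n)F-(1-\Pi_n)\cG(\Pi_n-\Pi_{n-2})F .
\]
By (\ref{norms}) and (\ref{tail}), $\|\rho\|\le N^{-2}$. Also, by (\ref{norms}),
\[
\kappa\equiv\|(1-P)\cG P\Pi_{n+2}\|\le n^4/\sqrt N .
\]
Skew-symmetry removes the diagonal block of $\cG$ from the derivative of $\|(1-P)F_n\|^2$. Since $\|F_n\|\le1$ and $(1-P)F_n(0)=0$, we obtain
\[
\|(1-P)F_n(r)\|\le\kappa+N^{-2}.
\]

According to (\ref{proj}), the quantum operator
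\[
X(r)=e^{-iruH/2}A(r\tau\sqrt N)\,e^{-iruH/2}
\]
evolves with the skew-Hermitian generator $\cG_q=P\cG P-iuV$. On the other hand,
\[
\frac{d}{dr}PF_n=\cG_qPF_n+P\cG(1-P)F_n+iuVPF_n+P\rho .
\]
Taking adjoints shows that $\|P\cG(1-P)\Pi_n\|\le\kappa$. Duhamel's formula therefore gives
\[
\|PF_n(1)-X(1)\|\le\kappa(\kappa+N^{-2})+CMn^2/N+N^{-2}\le N^{-1+9\eta}.
\]
Finally we take the scalar product with $B=P\Pi_nB$, and arrive at
\begin{equation}
|\Gamma(\tau,u)-\Gamma_\cl(\tau,u)|\le N^{-1+9\eta},\qquad |u|\le M,\quad|\tau|\le2cT_N .
\label{inf}
\end{equation}
At $u=0$ this is the result for infinite temperature.

The power $N^{-1}$ cannot be improved. For the uniform Ising exchange $J_{ij}^{ab}=\delta_{a3}\delta_{b3}/N$, the transverse autocorrelator of one spin at $\beta=0$ is $\cos^{N-1}(2t/N)$. The classical one is $\exp[-2t^2(N-1)/N^2]$. At fixed $\tau$ their difference is $-\frac{4\tau^4}{3N}e^{-2\tau^2}+O(N^{-2})$.

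\medskip
3. The Gaussian classical model at $\beta=0$ is due to Chertkov and Kolokolov. They obtained it from a functional integral as a description of long times \cite{CK94}. In \cite{CK} they checked it against the uniform exchange, and inferred that it should apply to long-range exchange as well. For permutation-symmetric magnets see also \cite{DL,LM,QSC}, where the classical limit involves only a few collective variables. Agreement between quantum and classical spins with many neighbors was argued by Lundin and Zobov \cite{LZ} and tested numerically by Elsayed and Fine \cite{EF}. A related single-site theory with a self-consistent Gaussian field has been developed at infinite and at finite temperature \cite{DMFT}. These works give no error bound for a general exchange.

Matching the frequency moments would not by itself give such a bound. Already for the uniform anisotropic magnet the spectral density decays only as $\exp(-{\rm const}\,|\omega|^{2/3})$ \cite{LM,QSC}. The moments then grow too fast for Carleman's uniqueness criterion. This is the growth $m^{3/2}$ in (\ref{norms}), and steps 2) and 3) serve to get past it.

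The rigorous mean-field limit of \cite{FKL}, and the recent expansion for a spin star \cite{Star}, concern times of order one in the units of (\ref{H}). On that scale a paramagnet does not move. Yin and Lucas \cite{YL} bounded the growth of operators at infinite temperature for $t\ll\sqrt N$. Lutz, Trivedi and Cirac \cite{LTC} give a cluster-expansion algorithm for quenches from product states. For independent Gaussian couplings it reaches the scale $\sqrt N$, at constant accuracy. To our knowledge, no published result covers thermal correlators on this scale for an arbitrary deterministic exchange.

Several tools used here are borrowed. The replacement of spins by Gaussian variables in multilinear polynomials is in the spirit of the invariance principle \cite{MOO}. The rotation $\varphi_\gamma$ is the device of Maurey and Pisier \cite{Pisier}. Iteration of a short-time estimate by means of an invariant measure is familiar from Bourgain's work \cite{Bourgain}. The use of Lieb's theorem below, to remove one variable at a time, follows Tropp \cite{Tropp}.

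The physical picture is that the quantum and classical evolutions differ only when a growing cluster of correlated spins returns to a site it already contains. By (\ref{tail}) the cluster stays much smaller than the sample, so such returns are rare.

\medskip
4. We turn to finite temperature. The plan is to continue (\ref{inf}) analytically from imaginary to real $\beta$. To reach the whole paramagnetic phase we need the bound
\begin{equation}
\tr e^{-\beta'H}\le C,\qquad0\le\beta'\le\beta_2<\beta_c ,
\label{Zb}
\end{equation}
with $C$ depending only on $\beta_2$ and $\beta_c$. Its classical analogue, $\langle e^{-\beta'E}\rangle_0=\det(1-\beta'J)^{-1/2}\le C$, follows at once from $\Tr J=0$ and $\Tr J^2\le3$.

We prove (\ref{Zb}), for large $N$, by tracing out the spins one at a time. For $I=\{1,\dots,m\}$ and $i,j>m$ put
\[
G^{(m)}_{ij}=\beta'J_{ij}+\beta'^2J_{iI}(1-\beta'J_{II})^{-1}J_{Ij},\qquad
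\Omega_m=\frac12\sum_{i,j>m}\sigma_i\cdot G^{(m)}_{ij}\sigma_j .
\]
Then $\Omega_0=-\beta'H$ and $\Omega_N=0$. Since $1-\beta'J_{II}\ge1-\beta_2/\beta_c$ and $\|J_{iI}\|\le N^{-1/2}$, every block satisfies $\|G^{(m)}_{ij}\|\le C/N$. The matrix $1-G^{(m)}$ is a Schur complement of $1-\beta'J$. Hence, with $G=G^{(m-1)}$,
\[
G^{(m)}_{ij}=G_{ij}+G_{im}(1-G_{mm})^{-1}G_{mj}.
\]
Let $\Omega'$ be the part of $\Omega_{m-1}$ that does not involve spin $m$, and let $b=\sum_{j>m}G_{mj}\sigma_j$. The components of $b$ have norm at most $C$. In operator norm, therefore,
\begin{equation}
\Omega_{m-1}=\Omega'+\sigma_m\cdot b+O(1/N),\qquad
\Omega_m=\Omega'+\tfrac12b^2+O(1/N),
\label{schur}
\end{equation}
where $b^2=\sum_a(b^a)^2$.

Lieb's theorem states that, for Hermitian $L$, the function $Y\mapsto\tr\exp(L+\ln Y)$ is concave on positive definite matrices (\cite{Lieb}, Theorem 6). The normalized partial trace $\tr_m$ is the average of the conjugations by $1,\sigma_m^1,\sigma_m^2,\sigma_m^3$, and these leave $\Omega'$ fixed. Thus
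\begin{equation}
\tr\exp(\Omega'+\sigma_m\cdot b)\le\tr\exp\big(\Omega'+\ln\tr_me^{\sigma_m\cdot b}\big).
\label{lieb}
\end{equation}
The commutators of the components of $b$ have norm at most $C\sum_j\|G_{mj}\|^2\le C/N$. It follows that $(\sigma_m\cdot b)^2=b^2+O(1/N)$. The power series of the exponential then gives
\[
e^{\sigma_m\cdot b}=\cosh\sqrt{b^2}+(\sigma_m\cdot b)\,\frac{\sinh\sqrt{b^2}}{\sqrt{b^2}}+O(1/N).
\]
The middle term has zero partial trace, and $\cosh z\le e^{z^2/2}$. Therefore $\tr_me^{\sigma_m\cdot b}\le(1+C/N)\,e^{b^2/2}$. The logarithm is operator monotone and $\tr\exp$ is monotone, so (\ref{schur}) and (\ref{lieb}) yield
\[
\tr e^{\Omega_{m-1}}\le e^{C/N}\tr e^{\Omega_m}.
\]
The product of these $N$ inequalities is (\ref{Zb}).

Now fix $|\tau|\le cT_N$ and define, for complex $\zeta$,
\[
S(\zeta)=\tfrac12\tr\big[e^{-\zeta H}\big(A(t)B+BA(t)\big)\big],\qquad
S_\cl(\zeta)=\big\langle e^{-\zeta E}B\,U_\tau A\big\rangle_0 .
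\]
Choose $\beta<\beta_1<\beta_c$, and $p>1$ with $p\beta_1<\beta_c$. Let $q$ be given by $1/p+2/q=1$. In the strip $0\le{\rm Re}\,\zeta\le\beta_1$, H\"older's inequality for the normalized Schatten norms gives
\[
|S(\zeta)|\le\big(\tr e^{-p\,{\rm Re}\zeta\,H}\big)^{1/p}\,\|A\|_q\,\|B\|_q\le C .
\]
Here we used (\ref{Zb}) and Khintchine's inequality. The latter applies because, under the trace, $x\cdot\sigma$ is distributed as a sum of independent variables $\pm|x_i|$. The same argument bounds $S_\cl$. Both functions are analytic inside the strip and continuous on its closure.

On the imaginary axis $|S|,|S_\cl|\le1$. Moreover, $S_\cl(iu)=\Gamma_\cl(\tau,u)$, while cyclicity of the trace gives
\[
S(iu)=\frac12\,\Gamma\Big(\tau-\frac{u}{2\sqrt N},u\Big)+\frac12\,\Gamma\Big(\tau+\frac{u}{2\sqrt N},u\Big).
\]
We have $|\partial_\tau^2\Gamma_\cl|\le\|\cL^2A\|\le C$. The two opposite shifts of time therefore change the classical expression by at most $Cu^2/N$. By (\ref{inf}),
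\[
|S(iu)-S_\cl(iu)|\le2N^{-1+9\eta},\qquad|u|\le M .
\]

The function $e^{\zeta^2}(S-S_\cl)$ is thus bounded by $2N^{-1+9\eta}$ on the entire imaginary axis, since for $|u|>M$ the factor $e^{-u^2}$ suffices. It is bounded by $C$ throughout the strip. Hadamard's three-lines theorem gives
\[
|S(\beta)-S_\cl(\beta)|\le CN^{-(1-9\eta)(1-\beta/\beta_1)}.
\]
The case $A=B=1$ gives the same estimate for the difference of the partition functions. Both partition functions are at least $1$ by Jensen's inequality, so we may divide. Taking $\eta$ small and $\beta_1$ close to $\beta_c$, and enlarging $C$ to cover bounded $N$, we have proved the following.

\smallskip
\noindent{\bf Theorem.} {\em For every $0\le\beta<\beta_c$ and $\epsilon>0$ there are constants $c,C>0$, depending only on $\beta,\beta_c,\epsilon$, with the following property. For all $N\ge3$, every exchange} (\ref{H}) {\em with $\beta_cJ\le1$, and all unit vectors $x,y$,}
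\begin{equation}
\big|\cK(t,\beta)-\cK_\cl(t,\beta)\big|\le C\,N^{-(1-\beta/\beta_c)+\epsilon}
\qquad\text{for}\qquad|t|\le c\,\frac{\sqrt{N\ln N}}{\ln\ln N}.
\label{main}
\end{equation}

\medskip
5. The theorem decides when the solution for uniform exchange applies to other magnets. Let the exchange be isotropic, so that the $J_{ij}$ are numbers and $J$ is an $N\times N$ matrix. Let $\cK_1(\tau)$ be the correlator (\ref{K}) with $A=B=\sigma_1^a$ and $t=\tau\sqrt N$. By isotropy it does not depend on $a$. Below, $o(1)$ refers to $N\to\infty$ at fixed $\tau$ and $\beta<\beta_c$, and a prime means $d/d\tau$.

The classical spin obeys $\varphi_1'=\omega\times\varphi_1$, where $\omega=-2\sqrt N\,h_1$. The vector $\omega$ is Gaussian, with variance per component
\[
w=4N\big[J(1-\beta J)^{-1}J\big]_{11}.
\]
By (\ref{LL}),
\begin{equation}
\omega'=-4N\sum_{j<k}J_{jk}(J_{1j}-J_{1k})\,\varphi_j\times\varphi_k .
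\label{omega}
\end{equation}
This suggests measuring the nonuniformity seen by spin $1$ through
\begin{equation}
\Delta=N^2\sum_{j<k}J_{jk}^2\,(J_{1j}-J_{1k})^2 .
\label{Delta}
\end{equation}
Let $\Lambda$ be the antisymmetric matrix $\Lambda_{jk}=NJ_{jk}(J_{1j}-J_{1k})$, and let $\chi=(1-\beta J)^{-1}$. Wick's theorem gives $\langle|\omega'|^2\rangle_\beta=48\Tr(\Lambda^T\chi\Lambda\chi)$. The bounds on the eigenvalues of $\chi$ then imply
\begin{equation}
\frac{96\,\Delta}{(1+\beta)^2}\le\langle|\omega'|^2\rangle_\beta\le\frac{96\,\Delta}{(1-\beta/\beta_c)^2}.
\label{two}
\end{equation}

Given the other spins, $\varphi_1$ is a standard Gaussian vector shifted by $\beta h_1=O(N^{-1/2})$. The vector $\omega$ does not involve $\varphi_1$, and the terms of (\ref{omega}) that do are $O(N^{-1/2})$. These estimates hold in every fixed moment. If $\omega$ were frozen at its initial value, the autocorrelator would therefore be $\frac13+\frac23\langle\cos|\omega|\tau\rangle_\beta+o(1)=g(w\tau^2)+o(1)$. Here
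\[
g(z)=\tfrac13+\tfrac23\,(1-z)\,e^{-z/2}
\]
is the Kubo--Toyabe function \cite{KT}.

The actual spin differs from the one in the frozen field by at most $|\varphi_1|\int_0^\tau|\omega(r)-\omega(0)|\,dr$, for $\tau\ge0$. By stationarity and (\ref{two}), the root mean square of the integrand is at most $Cr\sqrt\Delta$. The theorem now gives
\begin{equation}
|\cK_1(\tau)-g(w\tau^2)|\le C\tau^2\sqrt\Delta+o(1).
\label{upper}
\end{equation}

For the converse, stationarity gives the expansion
\[
\cK_\cl=m_0-\frac{m_2\tau^2}{2}+\frac{m_4\tau^4}{24}+O(m_6\tau^6),\qquad
m_{2k}=\tfrac13\big\langle|\cL^k\varphi_1|^2\big\rangle_\beta .
\]
The moment $m_6$ is bounded uniformly in $N$. This follows from (\ref{norms}), H\"older's inequality, and the equivalence of all $L^p(\mu)$ norms, $p<\infty$, on polynomials of fixed degree \cite{Janson}. We insert $\varphi_1''=\omega'\times\varphi_1+\omega\times(\omega\times\varphi_1)$ and average first over $\varphi_1$. The cross term vanishes up to $o(1)$, and
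\[
m_0=1+o(1),\qquad m_2=2w+o(1),\qquad
m_4=10w^2+\tfrac23\langle|\omega'|^2\rangle_\beta+o(1).
\]
Since $g(z)=1-z+\frac5{12}z^2+O(z^3)$, we obtain
\begin{equation}
\cK_1(\tau)=g(w\tau^2)+\frac{\tau^4}{36}\,\langle|\omega'|^2\rangle_\beta+O(\tau^6)+o(1),
\label{lower}
\end{equation}
with $O(\tau^6)$ uniform in $N$.

Suppose that $\cK_1(\tau)\to g(w_*\tau^2)$ for some $w_*$. Pass to any subsequence on which the bounded quantities $w$ and $\langle|\omega'|^2\rangle_\beta$ converge. The order $\tau^2$ in (\ref{lower}) forces $w\to w_*$. The order $\tau^4$ then forces $\Delta\to0$, by (\ref{two}). Combining this with (\ref{upper}), we reach the criterion: {\em at any $\beta<\beta_c$, the autocorrelator tends to $g(w_*\tau^2)$ if and only if $w\to w_*$ and $\Delta\to0$.}

For $J_{ij}=1/(4N)$ one has $\Delta=O(1/N)$ and $w\to1/(4-\beta)$. The limit $g\big(\tau^2/(4-\beta)\big)$ is the finite-temperature formula of \cite{CK}.

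Take instead a periodic cubic lattice, with $J_{ij}=1/N$ inside an exchange sphere and zero outside. Let the radius be any fixed fraction, at most $1/4$, of the side of the sample. A positive fraction of all pairs $j,k$ then interact while only one of the two lies in the sphere around spin $1$. Each such pair contributes $N^{-2}$ to (\ref{Delta}), so $\Delta$ stays bounded away from zero. The local field changes as fast as the spin precesses in it. The uniform solution is then not the leading approximation, however many spins the sphere contains and whatever width is fitted.

\medskip
6. In summary, the pair correlators of the quantum magnet (\ref{H}) are given throughout the paramagnetic phase by the classical precession (\ref{LL}), started from Gaussian data with covariance $(1-\beta J)^{-1}$. This holds for any pattern and anisotropy of the exchange, over a number of relaxation times that grows with $N$. The relaxation law of the uniform magnet is recovered exactly when the nonuniformity (\ref{Delta}) vanishes in the limit.

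The result has limits. It does not cover $\beta\ge\beta_c$, or an infinite sample at fixed exchange radius. The exponent in (\ref{main}) is shown to be optimal only at $\beta=0$, and we do not claim that the time window is optimal. For $\Delta\not\to0$ the classical problem remains nonlinear, and its behavior as $\tau\to\infty$ is not determined here.

\begin{thebibliography}{99}
\bibitem{CK} M. Chertkov and I. Kolokolov, {\em Dynamics of $N$-spins quantum ferromagnet with uniform exchange: exact solution}, preprint IFUM-467/FT (1994); see also Phys. Rev. B {\bf 51}, 3974 (1995).
\bibitem{Janson} S. Janson, {\em Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chaps. 4 and 5.
\bibitem{CK94} M. Chertkov and I. Kolokolov, Phys. Rev. B {\bf 49}, 3592 (1994).
\bibitem{DL} R. Dekeyser and M. H. Lee, Phys. Rev. B {\bf 19}, 265 (1979).
\bibitem{LM} J.-M. Liu and G. M\"uller, Phys. Rev. A {\bf 42}, 5854 (1990).
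\bibitem{QSC} Z. Qi, T. Scaffidi and X. Cao, arXiv:2304.11138.
\bibitem{LZ} A. A. Lundin and V. E. Zobov, J. Magn. Reson. {\bf 26}, 229 (1977).
\bibitem{EF} T. A. Elsayed and B. V. Fine, arXiv:1409.8564.
\bibitem{DMFT} T. Gr\"a\ss er, P. Bleicker, D.-B. Hering, M. Yarmohammadi and G. S. Uhrig, Phys. Rev. Research {\bf 3}, 043168 (2021); P. Bieniek, T. Gr\"a\ss er and G. S. Uhrig, arXiv:2604.21563.
\bibitem{FKL} J. Fr\"ohlich, A. Knowles and E. Lenzmann, arXiv:0709.4561.
\bibitem{Star} M. Chertkov, arXiv:2607.10899.
\bibitem{YL} C. Yin and A. Lucas, arXiv:2005.07558.
\bibitem{LTC} M. Lutz, R. Trivedi and J. I. Cirac, arXiv:2609.40162.
\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz, Ann. of Math. {\bf 171}, 295 (2010).
\bibitem{Pisier} G. Pisier, in {\em Probability and Analysis}, Lecture Notes in Math. {\bf 1206} (Springer, 1986), p. 167.
\bibitem{Bourgain} J. Bourgain, Commun. Math. Phys. {\bf 166}, 1 (1994).
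\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. {\bf 12}, 389 (2012).
\bibitem{Lieb} E. H. Lieb, Adv. Math. {\bf 11}, 267 (1973).
\bibitem{KT} R. Kubo and T. Toyabe, in {\em Magnetic Resonance and Relaxation}, edited by R. Blinc (North-Holland, 1967), p. 810.
\end{thebibliography}

\end{document}
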